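\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Card}{Card}
\newcommand{\no}[1]{\medskip\noindent #1.\ }

\title{On minuscule weights of $l$-adic representation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tankeev's theorem on the $l$-adic Lie algebra of an
abelian variety whose geometric endomorphism ring has centre $\Z$: its simple
factors are classical and act through minuscule weights. The main step is the
remark that if $x$, $y$ and $xy$ all lie in $\frac1p\Z$, with $p$ prime, then $x$
or $y$ is an integer. The proof uses neither Frobenius tori nor crystalline
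theory, and it works for every prime $l$.
\end{abstract}

\maketitle

\section*{Introduction}

\no{0.1} Fix a nonzero abelian variety $J$ over a number field $k$ and a prime
$l$. Put $V_l=H^1_{et}(J\otimes\overline k,\Q_l)$, and write
$\rho_l:\Gal(\overline k/k)\to\GL(V_l)$ for the Galois action. A nonzero dominant
weight $\omega$ of a simple Lie algebra is \emph{minuscule} if
$|\langle\omega,\alpha^\vee\rangle|\le1$ for every root $\alpha$.

The Mumford--Tate conjecture predicts that $\Lie\Img(\rho_l)$ comes from the
Mumford--Tate group of $J$. The simple factors of that group are classical and act
on $H^1$ through minuscule weights \cite[1.3]{De}. This led to the following
statement.

\no{0.2} \textbf{Conjecture on minuscule weights} \cite[Conjecture 0.4]{Za}.
\emph{The simple factors of $\Lie\Img(\rho_l)\otimes\overline\Q_l$ are classical,
and their nontrivial irreducible submodules in $V_l\otimes\overline\Q_l$ have
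minuscule highest weights.}

\no{0.3} Tankeev \cite[Theorem 0.6]{Tan} proved this when $J$ is simple,
$\End(J\otimes\overline k)$ has centre $\Z$, and $\End^0(J\otimes\overline k)$
splits at $l$. His proof uses maximal Frobenius tori, congruences modulo $l^n$, and
a study of weight configurations type by type, including the $56$ weights of $E_7$.

Pink \cite[Theorem 5.10, Corollary 5.11]{Pi} proved the conjecture for all $J$ by
showing that the $l$-adic group is generated by weak Hodge cocharacters. He uses
Frobenius tori to pass between different primes, and crystalline theory to compare
Newton and Hodge cocharacters.

We give a simpler proof of Tankeev's theorem. The assumptions of simplicity and of
splitting at $l$ are not needed.

\no{0.4} \textbf{Theorem.} \emph{Suppose that the centre of
$\End(J\otimes\overline k)$ is $\Z$, and let $l$ be any prime. Let $g$ be a simple
factor of $\Lie\Img(\rho_l)\otimes\overline\Q_l$. Then $g$ has type $A_m$, $B_m$,
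$C_m$ or $D_m$, and every irreducible $g$-submodule of $V_l\otimes\overline\Q_l$ has
minuscule highest weight.}

\no{0.5} The arithmetic input consists of Chebotarev's theorem and the facts
recalled in 1.1--1.3, all of which are also used in \cite{Tan}. We prove that the
symmetry group of the set of weights acts irreducibly on the span of the roots
(Theorem 2.3). A single Hodge--Tate cocharacter, moved by these symmetries, then
controls every root.

Several ideas are borrowed. Playing integrality of a Frobenius trace against the
Weil bound is the method used to find ordinary primes \cite[\S2]{Og}. Tankeev applied
it to a tensor factor in \cite[Theorem 2.5]{Tan}, which is the closest precursor of
Theorem 2.3. Avoiding accidental relations among eigenvalues by removing a
hypersurface goes back to Serre \cite{Se2}. The cocharacters of 3.1 are weak Hodge
cocharacters in Pink's sense, and Theorem 2.3 is akin to his $\Q$-simplicity theorem
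\cite[Theorem 5.13]{Pi}. The test in 4.1 is that of Deligne \cite[1.3]{De} and Serre
\cite[\S3]{Se1}. What we add is the direct proof of Theorem 2.3, which treats two
complementary tensor factors at once, and the deduction of Theorem 0.4 from it.

\section*{\S1. Standard facts on the $l$-adic group}

\no{1.1} Let $\C_l$ be the completion of $\overline\Q_l$. It suffices to prove
Theorem 0.4 after extending scalars to $\C_l$. Put $V=V_l\otimes\C_l$, and let
$G\subset\GL(V)$ be the Zariski closure of $\Img(\rho_l)$. A finite extension of $k$
does not change $\Lie\Img(\rho_l)$, so we assume that $G$ is connected and that all
endomorphisms of $J\otimes\overline k$ are defined over $k$.

By Bogomolov \cite{Bo}, $\Lie G=\Lie\Img(\rho_l)\otimes\C_l$. By Faltings \cite{Fa},
the $G$-module $V$ is semisimple, with commutant
$\End(J)^{\mathrm{op}}\otimes\C_l$. In particular $G$ is reductive.

Choose a maximal torus $T\subset G$, with Weyl group $W$ and character group $X$. We
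write $X$ additively and denote the value of $\chi\in X$ at $t\in T$ by $t^\chi$. Let
$\Omega\subset X$ be the set of weights of $V$, without multiplicities. It generates
$X$ because $V$ is faithful. Put
\[
D=\{\chi-\chi'\mid\chi,\chi'\in\Omega\},\qquad
\Gamma=\{\gamma\in\operatorname{Aut}(X)\mid\gamma(\Omega)=\Omega\}.
\]
The group $\Gamma$ contains $W$ and preserves $D$.

\no{1.2} Let $v$ be a place of good reduction whose residue field is a prime field
$\mathbb F_p$, $p\ne l$. Call $t\in T$ a \emph{Frobenius point of norm $p$} if it is
conjugate in $G$ to the semisimple part of the image of a geometric Frobenius element
at such a place.

By Weil's theorem \cite[\S\S19, 21]{Mu}, the characteristic polynomial of $t$ on $V$
lies in $\Z[x]$, and its complex roots have absolute value $\sqrt p$. Its roots in
$\C_l$ are the $t^\chi$, $\chi\in\Omega$. Both $t^\chi$ and its complex conjugate
$p/t^\chi$ are therefore algebraic integers. Hence
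\[
p\,t^\beta\ \text{ is an algebraic integer and }\ |t^\beta|=1
\qquad(\beta\in D), \tag{1.2.1}
\]
the absolute value being taken in any complex embedding.

\no{1.3} At a place of $k$ above $l$, the space $V$ has a Hodge--Tate decomposition
$V=V(0)\oplus V(-1)$, with both summands of dimension $\dim J$ \cite{Tat,Fo}. The
cocharacter acting by $c^j$ on $V(j)$ takes values in $G$ (\cite{Sen},
\cite[\S1]{Se1}). Conjugating it into $T$, we obtain a homomorphism $\mu:X\to\Z$ with
$\mu(\Omega)=\{0,-1\}$. Thus
\[
\mu(D)=\{-1,0,1\}. \tag{1.3.1}
\]

\no{1.4} Here, and only here, we use the hypothesis on the centre. It says that
$\End^0(J)$ is central simple over $\Q$. So the commutant of $G$ is a matrix algebra,
and $V$ is a sum of copies of one irreducible module $U$.

Let $g_1,\dots,g_r$ be the simple factors of $\Lie G$. Then
$U=U_1\otimes\dots\otimes U_r$, where the centre acts by scalars and $U_i$ is an
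irreducible $g_i$-module, nontrivial because $V$ is faithful. Every irreducible
$g_i$-submodule of $V$ is isomorphic to $U_i$.

Let $Y_i\subset X\otimes\Q$ be the span of the roots of $g_i$, and put
$Y=Y_1\oplus\dots\oplus Y_r$. The $Y_i$ are irreducible, pairwise nonisomorphic
$W$-modules. Let $D_i\subset Y_i$ be the set of differences of weights of $U_i$. It
contains $0$ and, being $W$-stable and different from $\{0\}$, spans $Y_i$. The
tensor decomposition gives
\[
D=D_1+\dots+D_r. \tag{1.4.1}
\]
In particular $D_i\subset D$. The space $Y$ is the span of $D$, so $\Gamma$ acts
on $Y$.

\section*{\S2. On rational sums of Frobenius eigenvalues}

For a finite set $B\subset X$ put $f_B(t)=\sum_{\beta\in B}t^\beta$. By linear
independence of characters, $f_B$ is a nonconstant function on $T$ as soon as $B$
has a nonzero element.

\no{2.1} \textbf{Lemma.} \emph{The Frobenius points are Zariski dense in $T$.}

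\smallskip\noindent\emph{Proof.} Let $\varphi\ne0$ be a regular function on $T$. The
product $\prod_{w\in W}w\varphi$ is nonzero and $W$-invariant, so it is the
restriction of a linear combination $\Phi$ of characters of representations of $G$.
The places allowed in 1.2 have density $1$. By Chebotarev's theorem their Frobenius
elements are dense in $\Img(\rho_l)$, hence Zariski dense in $G$. So $\Phi$ is nonzero
at one of them. The semisimple part of that element is conjugate to some $t\in T$.
Then $\Phi(t)\ne0$, and therefore $\varphi(t)\ne0$. \qed

\no{2.2} \textbf{Lemma.} \emph{There is a nonempty Zariski open set $T'\subset T$
such that $f_B(t)\in\Q$ for every Frobenius point $t\in T'$ and every finite
$\Gamma$-stable set $B\subset X$.}

\smallskip\noindent\emph{Proof.} A permutation of $\Omega$ that preserves all
$\Z$-linear relations among the weights extends to an element of $\Gamma$. So for
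each permutation $s$ that does not extend, we can fix integers $n_\chi$ such that
\[
\sum_{\chi\in\Omega}n_\chi\chi=0,\qquad
\beta_s:=\sum_{\chi\in\Omega}n_\chi s(\chi)\ne0 .
\]
Define $T'$ by the following finitely many conditions: the $t^\chi$ ($\chi\in\Omega$)
are distinct, and $t^{\beta_s}\ne1$ for all such $s$.

Let $t\in T'$ be a Frobenius point and $\sigma\in\Gal(\overline\Q/\Q)$. By 1.2 there
is a permutation $s$ of $\Omega$ with $\sigma(t^\chi)=t^{s(\chi)}$. If $s$ did not
extend, we would have $t^{\beta_s}=\sigma\bigl(t^{\sum n_\chi\chi}\bigr)=1$. So
$s\in\Gamma$, and $\sigma(t^\beta)=t^{s(\beta)}$ for all $\beta\in X$. Thus $\sigma$
fixes $f_B(t)$. \qed

\no{2.3} \textbf{Theorem.} \emph{The only $\Gamma$-stable subspaces of $Y$ are $0$
and $Y$.}

\smallskip\noindent\emph{Proof.} Suppose that $N$ is another one. Being $W$-stable,
it equals $\bigoplus_{i\in I}Y_i$ for a nonempty proper subset $I$ of
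$\{1,\dots,r\}$. Consider the following subsets of $D$:
\[
D'=\sum_{i\in I}D_i=D\cap N,\qquad D''=\sum_{i\notin I}D_i .
\]
The set $D'$ is $\Gamma$-stable. By (1.4.1), each element of $D$ is uniquely the sum
of an element of $D'$ and an element of $D''$, so $f_D=f_{D'}f_{D''}$. Neither factor
is constant. Hence Lemma 2.1 provides a Frobenius point $t\in T'$, of norm $p$ say,
such that neither of the numbers
\[
x=f_{D'}(t),\qquad y=f_{D''}(t)
\]
is a rational integer of absolute value $\le\Card(D)$.

By Lemma 2.2, $x$ and $xy=f_D(t)$ are rational. Since $x\ne0$, so is $y$. Now (1.2.1)
shows that $|x|,|y|\le\Card(D)$ and that $px$, $py$, $pxy$ belong to $\Z$. The
identity
\[
(px)(py)=p\cdot(pxy)
\]
forces the prime $p$ to divide $px$ or $py$. Thus $x\in\Z$ or $y\in\Z$, contrary to
the choice of $t$. \qed

\section*{\S3. Roots, weights and the Hodge--Tate cocharacter}

\no{3.1} \textbf{Lemma.} \emph{For every root $\alpha$ there is a homomorphism
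$\nu:X\to\Z$ such that $\nu(\alpha)\ne0$ and $|\nu(\beta)|\le1$ for all
$\beta\in D$.}

\smallskip\noindent\emph{Proof.} By Theorem 2.3 the orbit $\Gamma\alpha$ spans $Y$.
By (1.3.1), $\mu$ is not zero on $Y$. Choose $\gamma\in\Gamma$ with
$\mu(\gamma\alpha)\ne0$, and take $\nu=\mu\circ\gamma$. The bound follows from
(1.3.1), since $\gamma(D)=D$. \qed

\no{3.2} Fix $i$, and let $\omega\neq0$ be the highest weight of $U_i$. Let $\alpha$
be a root of $g_i$, with reflection $s_\alpha$. Then
\[
\langle\omega,\alpha^\vee\rangle\,\alpha=\omega-s_\alpha\omega\in D_i\subset D .
\]
With $\nu$ as in Lemma 3.1, we get
$|\langle\omega,\alpha^\vee\rangle\,\nu(\alpha)|\le1$. As $\nu(\alpha)$ is a nonzero
integer, $|\langle\omega,\alpha^\vee\rangle|\le1$. So $\omega$ is minuscule.

\section*{\S4. Elimination of the exceptional types}

\no{4.1} It remains to see that $g_i$ is classical. Among the exceptional types, the
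only minuscule weights are $\omega_1,\omega_6$ for $E_6$ and $\omega_7$ for $E_7$
\cite[Ch.~VIII, \S7, no.~3]{Bou}. In these cases the difference $\beta\in D_i$ between
the highest and the lowest weight of $U_i$ is as follows
\cite[Ch.~VI, Plates V, VI]{Bou}:
\begin{align*}
E_6:&\quad \beta=\omega_1+\omega_6
 =2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6,\\
E_7:&\quad \beta=2\omega_7
 =2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6+3\alpha_7 .
\end{align*}
Take $\nu$ from Lemma 3.1 for some root of $g_i$. Composing $\nu$ with an element of
$W$ keeps the bound on $D$, so we may assume that the integers $\nu(\alpha_j)$ are
nonnegative and not all zero. Every coefficient above is at least $2$. Hence
$\nu(\beta)\ge2$, which contradicts $|\nu(\beta)|\le1$. This completes the proof of
Theorem 0.4. \qed

\no{4.2} \textbf{Remark.} Lemmas 2.1 and 2.2 hold for every $J$. They give the
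minuscule half of Conjecture 0.2 in general, without 1.3 and 1.4.

Indeed, the set $B=\{\beta\in X\mid2\beta\in D\}$ is finite and $\Gamma$-stable. Let
$t\in T'$ be a Frobenius point of norm $p$. By (1.2.1), each $\sqrt p\,t^\beta$
($\beta\in B$) is an algebraic integer and $|t^\beta|=1$. So the rational number
$f_B(t)$ satisfies $p\,f_B(t)^2\in\Z$, and is therefore an integer, of absolute value
$\le\Card(B)$. By Lemma 2.1, $f_B$ is constant, so $B=\{0\}$. Thus two weights never
differ by twice a root, and $|\langle\chi,\alpha^\vee\rangle|\le1$ for all
$\chi\in\Omega$ and all roots $\alpha$.

For a larger centre our method does not exclude $E_6$ and $E_7$; for that one needs
Pink's theorem.

\end{document}
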